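\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SP}{\mathcal{SP}}

\begin{document}

\title[Trivial tubes and extendable mapping classes]
{Trivial tubes on a plane cubic\\ and extendable mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved that a mapping class of the connected sum of a non-singular
plane cubic and a trivial surface extends over the complex projective plane
exactly when it preserves the Rokhlin quadratic form. In this paper, we give
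a short proof of this theorem by attaching one tube at a time. The proof
needs no generators for the spin mapping class group, and it is the same in
every genus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A thin tube attached to a surface in a 4-manifold has a great deal of room
to move. We begin with two examples.

First, take the torus $\Sigma_1=\{|z_1|=|z_2|=1,\ r=0\}$ in the 4-sphere
\[
S^4=\{(z_1,z_2,r)\in\C^2\times\R \mid |z_1|^2+|z_2|^2+r^2=2\}.
\]
It is a 2-sphere with one unknotted tube. The map
\begin{equation}\label{eq:sigma}
\sigma(z_1,z_2,r)=(z_2,\overline{z_1},-r)
\end{equation}
preserves the orientations of $S^4$ and of $\Sigma_1$, and it exchanges a
circle going around the tube with a circle going along the tube.

Second, attach an unknotted tube to a surface whose complement has cyclic
fundamental group, and drag one foot of the tube around a loop on the
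surface. The tube becomes long, but there is nothing for it to get caught
on, so it can be pulled back to where it was. In general this motion induces
a non-trivial mapping class.

The purpose of this paper is to show that motions of these two kinds, with
the deformations of the cubic itself, account for a theorem of Hirose.

\medskip

We fix the terminology. Everything is smooth. Throughout, $M$ is a closed,
oriented, simply connected 4-manifold, and $F\subset M$ is a closed,
connected, oriented surface with mapping class group $\M_F$. An orientation
preserving diffeomorphism of $F$ is \emph{extendable} if some orientation
preserving diffeomorphism of $M$ restricts to it. By isotopy extension, this
is a property of its mapping class. The extendable classes form a subgroup
$\E(M,F)$ of $\M_F$. We write $T_c$ for the Dehn twist about a simple closed
curve $c$, and $\Sigma_g\subset S^4$ for the \emph{trivial surface} of genus
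$g$, the boundary of an embedded 3-dimensional handlebody.

Montesinos \cite{Montesinos} (for $g=1$) and Hirose \cite{Hirose02} (for
$g\geq2$) showed that $\E(S^4,\Sigma_g)$ is the stabilizer of the Rokhlin
quadratic form. Hirose \cite{Hirose05} then proved the same for
$K_3\#\Sigma_{g-1}\subset\CP$, where $K_3$ is a non-singular cubic. This is
Theorem \ref{thm:main} below. He found generators of the stabilizer and
extended each of them. To find them, he used Johnson's generators of the
Torelli group, generators of the level 2 symplectic group and of an
orthogonal group over $\Z_2$, and a separate computation in genus 2.
Generating sets made of Dehn twists were obtained later; see Salter
\cite{Salter}, Calderon and Salter \cite{CS}, and Hamenst\"adt
\cite{Hamenstadt}, and see Lawande and Saha \cite{LS} for their use in
extension problems. For plane curves of other degrees, there are recent
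results of Lehman \cite{Lehman} after one stabilization, and of Lehman and
Lewis \cite{LL} in the topological category.

In this paper, we neither use nor recover such generating sets. We extend
the whole stabilizer of one curve at once, and a short surgery argument does
the rest. Apart from basic differential topology, basic facts on surfaces
and cubics, and the existence of the Rokhlin form, we quote only that
$\pi_1(\CP\setminus K_3)$ is cyclic. In \S\ref{sec:tube}, we make the two
examples precise. In \S\ref{sec:cubic}, we deal with the cubic. In
\S\ref{sec:sum}, we state the theorem and the induction step. In
\S\ref{sec:graph}, we prove two lemmas about curves on a surface, and in
\S\ref{sec:proof}, we finish the proof. The origins of the individual
arguments are given where they appear.

\section{Preliminary: A trivial tube on a surface}\label{sec:tube}

Choose a chart in which $(M,F)$ is $(\R^4,\R^2)$. Let $\gamma$ be an
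unknotted arc in the upper half of $\R^3\subset\R^4$ which meets $\R^2$
perpendicularly at its end points $p_0,p_1$. A neighborhood of $\gamma$ has
coordinates $(t,w,s)\in\R\times\C\times\R$ in which
\[
\R^3=\{s=0\},\qquad F=\{t\in\{0,1\},\ s=0\},\qquad
\gamma=\{0\le t\le1,\ w=0,\ s=0\}.
\]
Remove the two disks $|w|<\epsilon$ from $F$, insert the tube
$\{0\le t\le1,\ |w|=\epsilon,\ s=0\}$, and round the corners. We call the
resulting surface $F'$, and we let $a$ be the circle $t=1/2$ on the tube.
The pair $(M,F')$ is the connected sum $(M,F)\#(S^4,\Sigma_1)$. We regard
this sum as taken at the point $(1,1,0)$ of $\Sigma_1$, with $a$
corresponding to the circle $z_2=-1$ on $\Sigma_1$.

A diffeomorphism $f$ of $F$ which is the identity on the two disks
$|w|\le2\epsilon$ determines a diffeomorphism $\hat f$ of $F'$, equal to the
identity on the tube. Shrinking the tube radially is an ambient isotopy,
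which identifies the surfaces $F'$ for smaller $\epsilon$ and respects the
class of $\hat f$. So we may make the tube thinner whenever we wish.

We use the uniqueness of tubular neighborhoods in the following form
\cite[Chapters 4 and 8]{Hirsch}. Suppose that two embeddings of a
neighborhood of a submanifold $Y$ agree on $Y$, and that their maps of
normal bundles are homotopic through isomorphisms. Then an ambient isotopy
fixing the image of $Y$ makes them agree near any given compact part of $Y$.
It can be taken stationary near a closed subset of $Y$ around which the
embeddings already agree and the homotopy is constant.

The first example gives the following lemma. For the torus in $S^4$, the
extendability of this class is part of the result of \cite{Montesinos}.

\begin{lem}\label{lem:sigma}
There is an element $\sigma\in\E(M,F')$ such that $b=\sigma(a)$ meets $a$
transversely in one point, and $\sigma^2$ maps $a$ to itself reversing its
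orientation.
\end{lem}

\begin{proof}
The map \eqref{eq:sigma} exchanges the circles $a=\{z_2=-1\}$ and
$b=\{z_1=-1\}$ of $\Sigma_1$. Its square is
$(z_1,z_2,r)\mapsto(\overline{z_1},\overline{z_2},r)$, which reverses $a$.
Moreover $\sigma$ fixes $p=(1,1,0)$, and preserves the orientations of the
tangent plane and the normal plane of $\Sigma_1$ at $p$. As
$\mathrm{GL}^+(2,\R)$ is connected, an isotopy of the pair
$(S^4,\Sigma_1)$, supported close to $p$, makes $\sigma$ the identity near
$p$. It then extends by the identity over the summand $(M,F)$.
\end{proof}

The next proposition contains the second example. Its proof is the argument
by which Hosokawa and Kawauchi \cite{HK} and Boyle \cite{Boyle} compare
1-handles on surfaces in $S^4$, applied to a handle and its image under a
diffeomorphism.

\begin{prop}\label{prop:tube}
Assume that $\pi_1(M\setminus F)$ is cyclic. Let $f$ be an extendable
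diffeomorphism of $F$ which is the identity on the two disks
$|w|\le2\epsilon$. Then $\hat f\,T_a^{\,k}\in\E(M,F')$ for some
$k\in\{0,1,-1\}$.
\end{prop}

\begin{proof}
Fix a function $\lambda\colon\R\to[0,1]$ which is $0$ on $(-\infty,1/3]$ and
$1$ on $[2/3,\infty)$. Let $\Phi$ be an extension of $f$ to $M$. We correct
$\Phi$ three times, each time composing it on the left with an orientation
preserving diffeomorphism which fixes $F$ pointwise.

\emph{The end points.} On a disk of $F$ around $p_i$, the map $\Phi$ is the
identity, and its action on the normal planes is a map from the disk to
$\mathrm{GL}^+(2,\R)$. This is homotopic to the constant map with value the
identity matrix. By the uniqueness of tubular neighborhoods, we may assume
that $\Phi$ is the identity on a neighborhood of $\{p_0,p_1\}$ in $M$.

\emph{The arc.} Now $\Phi(\gamma)$ and $\gamma$ coincide near their ends, so
they differ by an element of $\pi_1(M\setminus F)$. Since $M$ is simply
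connected, this group is normally generated by a meridian of $F$. Being
cyclic, it is generated by that meridian. Put $\zeta=t+is$, so that
$F=\{\zeta=0\}$ near $p_0$. On a small ball $\|(w,\zeta)\|\le\delta$ on
which $\Phi$ is the identity, define
\[
\rho(w,\zeta)=\bigl(w,\ e^{2\pi i\lambda(\|(w,\zeta)\|/\delta)}\zeta\bigr),
\]
and extend $\rho$ by the identity. It fixes $F$ pointwise, it is the
identity near $p_0$ and $p_1$, and it inserts one meridian into the arc
$\Phi(\gamma)$. After composing $\Phi$ with a power of $\rho$, the two arcs
are therefore homotopic in the complement of $F$, relative to short end
segments. By general position, homotopic arcs in a 4-manifold are isotopic.
So an ambient isotopy with compact support in $M\setminus F$ makes
$\Phi|_\gamma$ the identity.

\emph{The normal bundle of the arc.} The action of $\Phi$ on the normal
bundle of $\gamma$ is now a loop in $\mathrm{GL}^+(3,\R)$, equal to the
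identity matrix near both ends. The group
$\pi_1(\mathrm{GL}^+(3,\R))\cong\Z_2$ is generated by a full rotation about
an axis, which is the loop given by
\[
\tau(t,w,s)=(t,\ e^{2\pi i\lambda(t)}w,\ s).
\]
By the uniqueness of tubular neighborhoods, relative to the ends of
$\gamma$, an isotopy supported away from $F$ makes $\Phi$ equal to the
identity or to $\tau$ on a neighborhood of $\gamma$.

Finally, make the tube so thin that it lies in this neighborhood, together
with its rounded corners. Then $\Phi(F')=F'$. Since $\tau$ acts on the tube
as $T_a^{\pm1}$, the restriction of $\Phi$ to $F'$ is $\hat f$ or
$\hat f\,T_a^{\pm1}$.
\end{proof}

\section{Non-singular plane cubics}\label{sec:cubic}

Let $K_3\subset\CP$ be a non-singular cubic. It is a torus, and any two such
cubics are ambient isotopic. By a classical theorem of Zariski
\cite{Zariski}, the complement of a non-singular plane curve of degree $d$
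has fundamental group $\Z_d$. In particular,
\begin{equation}\label{eq:zariski}
\pi_1(\CP\setminus K_3)\cong\Z_3.
\end{equation}
(For the Fermat cubic, the complement is triply covered by
$\{X^3+Y^3+Z^3=1\}\subset\C^3$, which is a Milnor fiber and is simply
connected \cite[\S\S6, 9]{Milnor}.)

The following well-known fact starts our induction. We prove it by deforming
a lattice, as in the introduction of \cite{Hirose05}.

\begin{prop}\label{prop:cubic}
Every mapping class of $K_3$ is extendable.
\end{prop}

\begin{proof}
For $A\in\mathrm{SL}(2,\R)$, let $\wp_A$ be the Weierstrass function of the
lattice $A\Z^2\subset\R^2=\C$. The map
\[
e_A\colon\R^2/\Z^2\to\CP,\qquad e_A(x)=[\wp_A(Ax):\wp_A'(Ax):1],
\]
with $e_A(0)=[0:1:0]$, is an embedding onto a non-singular cubic, and it
depends smoothly on $A$. We take $K_3$ to be the image of $e_I$. Each
mapping class of the torus is represented by some $A\in\mathrm{SL}(2,\Z)$,
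and for such $A$ we have $\wp_A=\wp_I$ and $e_A=e_I\circ A$. A path from $I$
to $A$ in $\mathrm{SL}(2,\R)$ gives an isotopy from $e_I$ to $e_I\circ A$.
Extend it to an ambient isotopy; the final map is the required extension.
\end{proof}

\section{Connected sum of the cubic and a trivial surface}\label{sec:sum}

Suppose that $F$ is \emph{characteristic}, which means that
$F\cdot X\equiv X\cdot X \pmod 2$ for all $X\in H_2(M;\Z)$. We recall the
\emph{Rokhlin quadratic form} of $F$. A simple closed curve $c\subset F$
bounds a compact surface $P\subset M$ which is normal to $F$ along $c$ and
transverse to $F$ elsewhere. Push $c$ off itself within $F$, and extend this
to a push-off $P'$ of $P$ transverse to $P$. Put
\[
q_F(c)=\#(\operatorname{int}P\cap F)+\#(P\cap P') \pmod 2 .
\]
This gives a well-defined function $q_F\colon H_1(F;\Z_2)\to\Z_2$, and it is
a \emph{quadratic form}, that is, it satisfies
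\begin{equation}\label{eq:quad}
q(x+y)=q(x)+q(y)+(x,y)_2,
\end{equation}
where $(\ ,\ )_2$ is the intersection form modulo 2 \cite{Rokhlin,FK}. The
\emph{spin mapping class group} of a quadratic form $q$ on $F$ is
\[
\SP[q]=\{\psi\in\M_F\mid q\circ\psi_*=q\}.
\]
A diffeomorphism of $(M,F)$ carries the surfaces $P,P'$ for a curve to such
surfaces for its image. Hence
\begin{equation}\label{eq:easy}
\E(M,F)\subset\SP[q_F].
\end{equation}

The connected sum of pairs $(\CP,K_3)\#(S^4,\Sigma_{g-1})$ gives a surface
$K_3\#\Sigma_{g-1}$ of genus $g$ in $\CP$. Like $K_3$, it represents three
times a generator of $H_2(\CP;\Z)$, so it is characteristic. Our goal is:

\begin{thm}[{Hirose \cite[Theorem 5.1]{Hirose05}}]\label{thm:main}
For every $g\geq2$,
\[
\E(\CP,K_3\#\Sigma_{g-1})=\SP[q_{K_3\#\Sigma_{g-1}}].
\]
\end{thm}

We obtain it from the following induction step.

\begin{thm}\label{thm:step}
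Let $F\subset M$ be a characteristic surface such that $\pi_1(M\setminus F)$
is cyclic and $\E(M,F)=\SP[q_F]$. Then $F'=F\#\Sigma_1$ is characteristic,
$\pi_1(M\setminus F')$ is cyclic, and $\E(M,F')=\SP[q_{F'}]$.
\end{thm}

In \S\ref{sec:graph}, we let the spin mapping class group act on a connected
graph. In \S\ref{sec:proof}, we see that $\E(M,F')$ contains the stabilizer
of a vertex and is transitive on the vertices.

\section{A connected graph for the spin mapping class group}\label{sec:graph}

In this section, $S$ is a closed, connected, oriented surface, and $q$ is
any quadratic form on $H_1(S;\Z_2)$. Curves are simple, closed and
unoriented. A \emph{$0$-curve} is a non-separating curve $c$ with $q(c)=0$.
Two curves are \emph{dual} if they meet transversely in exactly one point.
Let $\Gamma(q)$ be the graph whose vertices are the isotopy classes of
$0$-curves, two vertices being adjacent if they have dual representatives.
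The group $\SP[q]$ acts on $\Gamma(q)$.

A curve which has a dual is non-separating. So \eqref{eq:quad} gives:
\begin{itemize}
\item[$(*)$] If $d_1$ and $d_2$ are dual to a $0$-curve $a$, and
$[d_2]=[d_1]+[a]$ in $H_1(S;\Z_2)$, then $q(d_2)=q(d_1)+1$, and one of
$d_1,d_2$ is a $0$-curve.
\end{itemize}

For forms of Arf invariant $0$, the next lemma is due to Bianchi
\cite[\S3]{Bianchi}; the form in Theorem \ref{thm:main} has Arf invariant
$1$. As in that paper, we reduce intersections in the manner of Lickorish
\cite{Lickorish} and Wajnryb \cite{Wajnryb}, and we choose between two
surgered curves by $(*)$, which is Bianchi's ``1-1-2 trick''. The point of
our proof is to do the surgery along an arc in the complement of both
curves, so that neither the signs of the intersections nor the Arf
invariant plays any role. Earlier, Hamenst\"adt \cite{Hamenstadt} used
graphs with the same vertices, but with edges given by disjoint curves, to
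study $\SP[q]$ through curve stabilizers by induction on the genus.

\begin{lem}\label{lem:connected}
Any two vertices of $\Gamma(q)$ are joined by a path.
\end{lem}

\begin{proof}
Let $a$ and $c$ be transverse $0$-curves. We use induction on
$n=\#(a\cap c)$. If $n=1$, they are adjacent.

Let $n=0$. Since neither curve separates, the surface cut along $a\cup c$ is
either connected, or has two components, each bounded by one copy of $a$ and
one copy of $c$. In both cases, two disjoint arcs joining the copies of $a$
to the copies of $c$ close up to a curve $d$ dual to both $a$ and $c$. The
curve $T_a(d)$ is also dual to both. By $(*)$, one of $d$ and $T_a(d)$ is a
common neighbor of $a$ and $c$.

Let $n\geq2$. We call the $n$ components of $a\setminus c$ \emph{segments},
the components of $S\setminus(a\cup c)$ \emph{regions}, and the two sides of
$a$ \emph{left} and \emph{right}. We claim that some region touches one
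segment from the left and a different segment from the right.

Since $S\setminus a$ is connected, there is a sequence of regions,
consecutive ones bordering on a common arc of $c\setminus a$, whose first
member touches $a$ from the left and whose last member touches $a$ from the
right. Two consecutive regions touch a common side of $a$, as one sees at an
end point of their common arc. Hence the earliest member $R$ which touches
$a$ from the right also touches $a$ from the left. If $R$ touched only one
segment $\alpha$, then $R\cup\alpha$ would be open and closed in
$S\setminus c$, and would miss the other segments. This is impossible, since
$S\setminus c$ is connected. Thus $R$ touches both sides of $a$ and at least
two segments, and the claim follows.

Take an embedded arc $\beta$, with interior in $R$, which leaves one segment
to the left and arrives at a different segment from the right. Its end
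points divide $a$ into two arcs $a_1$ and $a_2$, and each of these contains
a point of $c$. So each of the curves $d_i=\beta\cup a_i$ meets $c$ in fewer
than $n$ points. As the two ends of $\beta$ lie on opposite sides of $a$, a
small perturbation makes $d_i$ smooth and dual to $a$, without changing
$\#(d_i\cap c)$. We have $[d_1]+[d_2]=[a]$, so by $(*)$ one of the $d_i$ is
a $0$-curve. It is adjacent to $a$, and it is joined to $c$ by the induction
hypothesis.
\end{proof}

The second lemma is a case of the change of coordinates principle for spin
structures (see \cite{Salter} and \cite[\S2]{Bianchi}). We include a direct
proof.

\begin{lem}\label{lem:transitive}
Let $b$ and $b'$ be $0$-curves dual to a $0$-curve $a$. Then there is
$\psi\in\SP[q]$ with $\psi(a)=a$ and $\psi(b)=b'$.
\end{lem}

\begin{proof}
Regular neighborhoods of $a\cup b$ and of $a\cup b'$ are one-holed tori. By
the classification of surfaces, there is an orientation preserving
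diffeomorphism $h$ with $h(a)=a$ and $h(b)=b'$ \cite[\S1.3]{FM}. The
difference of the quadratic forms $q\circ h_*$ and $q$ is linear, so there
is $v\in H_1(S;\Z_2)$ such that
\begin{equation}\label{eq:v}
q(h_*x)=q(x)+(v,x)_2=q(x+v)+q(v)\qquad\text{for all }x.
\end{equation}
If $v=0$, take $\psi=h$. Suppose that $v\neq0$. The sum
$G=\sum_x(-1)^{q(x)}$ is not zero, because a symplectic basis splits it into
factors $\pm2$. Summing over $x$ and using \eqref{eq:v}, we get
$G=(-1)^{q(v)}G$. Hence $q(v)=0$.

Taking $x=[a]$ and $x=[b]$ in \eqref{eq:v} gives $(v,a)_2=(v,b)_2=0$. Thus
$v$ is represented by disjoint curves in the connected surface
$S\setminus(a\cup b)$, and, after joining them by bands, by a single curve
$e$ there. Since $q(v)=0$,
\[
q((T_e)_*x)=q\bigl(x+(v,x)_2\,v\bigr)=q(x)+(v,x)_2=q(h_*x).
\]
So $\psi=hT_e^{-1}$ preserves $q$, and it agrees with $h$ on $a\cup b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

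\begin{proof}[Proof of Theorem \ref{thm:step}]
The surface $F'$ is homologous to $F$, so it is characteristic. The group
$\pi_1(S^4\setminus\Sigma_1)$ is infinite cyclic, generated by a meridian,
so van Kampen's theorem gives
$\pi_1(M\setminus F')\cong\pi_1(M\setminus F)$.

We write $q=q_{F'}$ and $\E=\E(M,F')$, and we keep the notation of
\S\ref{sec:tube}. By \eqref{eq:easy}, it remains to prove
$\SP[q]\subset\E$. We need two facts about $q$.
\begin{enumerate}
\item[(i)] $q(a)=q(b)=0$. Indeed, $a$ bounds the disk
$\{t=1/2,\ |w|\le\epsilon,\ s=0\}$. Its interior misses $F'$, and it is
disjoint from its translates in the $t$ direction. So $q(a)=0$. Also
$b=\sigma(a)$, where $\sigma\in\E$ preserves $q$.
\item[(ii)] $q(c)=q_F(c)$ for each curve $c\subset F$ outside the two disks
$|w|\le2\epsilon$. Indeed, by general position, surfaces $P$ and $P'$ which
compute $q_F(c)$ can be chosen to miss the arc $\gamma$. When the tube is
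thin enough, they also compute $q(c)$.
\end{enumerate}
By (i), $a$ and $b$ are adjacent vertices of $\Gamma(q)$.

\smallskip
\emph{Step 1. Every $\psi\in\SP[q]$ which fixes the vertex $a$ lies in
$\E$.}
Composing with $\sigma^2\in\E$ if necessary, we may assume by Lemma
\ref{lem:sigma} that $\psi$ preserves the orientation of $a$. Then $\psi$
has a representative which is the identity on any prescribed annular
neighborhood of $a$. So $\psi$ is the class of $\hat f$, for an orientation
preserving diffeomorphism $f$ of $F$ which is the identity on the disks
$|w|\le2\epsilon$. Every class in $H_1(F;\Z_2)$ is represented by a curve
$c$ outside these disks, and by (ii),
\[
q_F(f(c))=q(\hat f(c))=q(c)=q_F(c).
\]
By the hypothesis on $F$, the map $f$ is extendable. By Proposition
\ref{prop:tube}, $\psi T_a^{\,k}\in\E$ for some $k\in\{0,1,-1\}$. Both
$\psi$ and $\psi T_a^{\,k}$ preserve $q$, hence so does $T_a^{\,k}$. But
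$q(T_a^{\pm1}(b))=q(a)+q(b)+1\neq q(b)$. Therefore $k=0$ and $\psi\in\E$.

\smallskip
\emph{Step 2. The group $\E$ is transitive on the vertices of $\Gamma(q)$.}
By Lemma \ref{lem:transitive}, each neighbor of $a$ has the form
$\psi(b)=\psi\sigma(a)$, where $\psi\in\SP[q]$ fixes $a$. By Step 1,
$\psi\sigma\in\E$. So the orbit $\E\cdot a$ contains all the neighbors of
$a$. Since $\E$ acts by automorphisms of the graph, this orbit contains all
the neighbors of each of its vertices. By Lemma \ref{lem:connected}, it
contains every vertex.

\smallskip
Now let $\psi$ be any element of $\SP[q]$. By Step 2, there is $\phi\in\E$
with $\phi(a)=\psi(a)$. By Step 1, $\phi^{-1}\psi\in\E$. Hence $\psi\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cubic} and \eqref{eq:easy}, we have
$\E(\CP,K_3)=\SP[q_{K_3}]$, and $\pi_1(\CP\setminus K_3)$ is cyclic by
\eqref{eq:zariski}. The trivial surface $\Sigma_{g-1}$ is the connected sum
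of $g-1$ copies of $\Sigma_1$. Applying Theorem \ref{thm:step} $g-1$ times,
we obtain the theorem.
\end{proof}

\begin{rem}
We may also start from the trivial 2-sphere in $S^4$. Its complement has
fundamental group $\Z$, and its mapping class group is trivial. Theorem
\ref{thm:step} then gives $\E(S^4,\Sigma_g)=\SP[q_{\Sigma_g}]$ for every
$g$, which is the result of Montesinos \cite{Montesinos} and Hirose
\cite{Hirose02}.
\end{rem}

\end{document}
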